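\documentclass[12pt,draftcls,onecolumn,journal]{IEEEtran}
\usepackage{times,amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{define}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Key Agreement with Public Feedback:\\ A Square-Root Law for the Wiretapper}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two terminals that observe $X$ and $Y$ and talk in public can agree on a secret key at rate $I(X;Y)$ if the wiretapper has no observation of her own. This paper bounds the rate they lose when she observes $Z$. The classical bound subtracts everything she knows about $X$ or about $Y$. It is shown here that, for every source, the loss is at most $130\,\chi L\log_2(2+\chi/L)$. Here $\chi^2$ is the chi-squared information between $X$ and $Y$, and $L$ is a root-mean-square version of $I(X,Y;Z)$. No symmetry or Markov structure is assumed, and the constant is independent of the alphabets. For weakly dependent pairs on fixed alphabets the order $\chi L$ cannot be improved, and for doubly symmetric binary pairs the logarithm can be removed. A square-root law follows: as $I(X;Y)\to0$, a fraction $1-o(1)$ of it can be turned into key against every wiretapper with information $o(\sqrt{I(X;Y)})$, and this threshold is sharp. In particular, the secret key capacity of a nearly independent source equals, to leading order, its capacity without the wiretapper, whatever constant factor of advantage she enjoys. The scheme uses interaction to move the mutual information onto a small fraction of the samples, and then discloses the rest. The result is extended to vector Gaussian sources.
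\end{abstract}

\section{Introduction}\label{sec:intro}

Shannon~\cite{Shannon} proved that perfect secrecy over a transparent channel consumes as much key as there is message. Wyner~\cite{Wyner} and Csisz\'ar and K\"orner~\cite{CK} found that channel noise can replace the key, provided that the legitimate receiver has some advantage over the wiretapper. The resulting rate is a difference of two mutual informations, so each bit that the wiretapper learns costs one bit of secrecy.

Feedback weakens the need for an advantage. Maurer~\cite{Maurer93} and Ahlswede and Csisz\'ar~\cite{AC} let the terminals talk over a public channel, and showed that a key can often be generated against a wiretapper with the better channel. Lai, El Gamal and Poor~\cite{LEP} sent the feedback over the noisy channel itself. They proved that on modulo-additive channels secrecy is then free: the secrecy capacity equals the capacity without the wiretapper. Their scheme needs a group structure and the ability to disturb the wiretapper's observation. They asked what can be done for other channels. In comparing their scheme with public discussion, they also noted that the capacity of the latter is unknown even for binary symmetric channels with correlated noises.

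These results lead to a basic question. How far below the wiretapper-free rate must two interacting terminals fall, when nothing is assumed about the structure of their observations? For a source $(X,Y,Z)$, the classical answer is that they lose at most $\min\{I(X;Z),I(Y;Z)\}$. This says nothing once the wiretapper knows more about each terminal than the terminals know about each other.

We prove that public discussion does much better. The secret key capacity $S$ of every source satisfies
\begin{equation}\label{eq:intro}
I(X;Y)-130\,\chi L\log_2\Big(2+\frac{\chi}{L}\Big)\;\le\;S\;\le\;I(X;Y),
\end{equation}
where $\chi$ and $L$ are defined in Section~\ref{sec:model}. For nearly independent pairs on fixed alphabets, $\chi$ is of order $\sqrt{I(X;Y)}$ and $L$ is of order $I(X,Y;Z)$. Each bit known to the wiretapper therefore costs only on the order of $\sqrt{I(X;Y)}$ bits of key, up to the logarithm. A converse shows that this order is correct. It follows that in the very noisy regime secrecy is free to leading order, with arbitrary alphabets and without jamming. The proof has two ingredients. Random swaps of samples create a binary modulo-additive component inside any source. A recursive parity exchange then concentrates the mutual information of that component on few samples, with arbitrarily small loss.

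Our results concern public discussion, and they improve on the classical bound when $X$ and $Y$ are weakly dependent. We do not determine the noisy feedback capacity of the general or the Gaussian channel, which was left open in~\cite{LEP}.

The closest earlier work is on advantage distillation. The iterated parity-check protocol is due to Maurer~\cite{Maurer92} and was analyzed by Gander and Maurer~\cite{GM}. Jost, Maurer and Ribeiro~\cite{JMR} showed that it attains the optimal order $1/Q^2$ in the binary satellite model, when the wiretapper has advantage $Q$ and the signal strength is optimized. Gaussian noise is treated in~\cite{GMR}. These papers find the order of the rate in particular models. Inequality~\eqref{eq:intro} gives the exact leading term, and it applies to arbitrary sources and wiretappers. The best known general single-letter lower bound is that of Gohari and Anantharam~\cite{GA}; it can vanish where \eqref{eq:intro} is asymptotically tight. Conditions for a positive rate appear in~\cite{MW99,GGK}, and sources with positive intrinsic information but no key were recently found in~\cite{PGR}. Abin and Gohari~\cite{AG} ask when $S=I(X;Y)$ holds exactly. Local approximations of secrecy capacity without feedback are studied in~\cite{AKM}.

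Several parts of our scheme have precedents. Swapped blocks of observations are used in~\cite{GGK} to prove positivity. The parity step is Ar{\i}kan's transform~\cite{Arikan}, and recursing on both of its outputs resembles Peres's randomness extractor~\cite{Peres}. Key is recovered from the parities in~\cite{WMUK}. Polarization and repeated erasure emulation are applied to oblivious transfer in~\cite{SWY,SW}.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} proves \eqref{eq:intro} and its converse, and works out binary examples. Section~\ref{sec:sqrt} derives the square-root law, and Section~\ref{sec:gauss} treats Gaussian sources. Section~\ref{sec:con} lists open questions.

\section{The Discrete Memoryless Source with Public Discussion}\label{sec:model}

Information is measured in nats, and $D(\cdot\|\cdot)$ denotes relative entropy. We write $X^n=(X_1,\dots,X_n)$ and $[t]^+=\max\{0,t\}$.

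Alice, Bob and the wiretapper observe $n$ independent copies of $X$, $Y$ and $Z$, respectively. Until Section~\ref{sec:gauss}, the alphabets $\mathcal X$ and $\mathcal Y$ are finite, and letters of probability zero are deleted. The alphabet of $Z$ is arbitrary. We write $P$ for the law of $(X,Y)$, and $I(P)$ or $I$ for $I(X;Y)$.

A \emph{discussion} is a finite exchange of public messages with values in finite sets. Each message depends on its sender's samples, its sender's private randomness and the earlier messages. The transcript is denoted by $F$. We will use two standard facts~\cite{Maurer93,AC}. First, the probability of a transcript given both terminals' data is a function of Alice's data times a function of Bob's data. Second, $I(X^n;Y^n|F)\le nI$.

\begin{define}
A rate $R$ is achievable if, for every $\epsilon>0$ and all large $n$, some discussion lets Alice and Bob compute keys $K,K'\in\mathcal K$ with
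\[
\Pr\{K\ne K'\}\le\epsilon,\qquad \ln|\mathcal K|\ge n(R-\epsilon),\qquad H(K|Z^n,F)\ge\ln|\mathcal K|-n\epsilon .
\]
The secret key capacity $S$ is the supremum of the achievable rates.
\end{define}

Requiring the unnormalized leakage to vanish gives the same capacity~\cite{MW00}. For a wiretap channel $W(y,z|x)$ with public discussion we write $C_s^p$ for the secret key capacity, as in~\cite{LEP}, and $C=\max_{P_X}I(X;Y)$. Alice may send i.i.d.\ inputs, so $\sup_{P_X}S\le C_s^p$. Also $C_s^p\le C$~\cite{Maurer93,AC}.

For a function $w$ on $\mathcal X\times\mathcal Y$, let $\|w\|=(\E[w(X,Y)^2])^{1/2}$.

\begin{define}
The \emph{dependence} $\chi\ge0$ and the \emph{leakage} $L$ of a source are given by
\[
\chi^2=\sum_{x,y}\frac{P(x,y)^2}{P_X(x)P_Y(y)}-1,\qquad L=\inf_{\nu}\|d_\nu\|,
\]
where $\nu$ ranges over the laws on the alphabet of $Z$, and $d_\nu(x,y)=D(P_{Z|X=x,Y=y}\|\nu)$.
\end{define}

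Jensen's inequality gives $I\le\ln(1+\chi^2)\le\chi^2$. We have $\E[d_\nu]\ge I(X,Y;Z)$ for every $\nu$, with equality at $\nu=P_Z$. Hence, if $p$ is the smallest positive value of $P$,
\begin{equation}\label{eq:LI}
I(X,Y;Z)\le L\le I(X,Y;Z)/\sqrt p .
\end{equation}
Put $\psi(\chi,L)=\chi L\log_2(2+\chi/L)$, with $\psi(\chi,0)=0$. This function is continuous and nondecreasing in each argument.

Finally, for $|\beta|\le1$ let $\Gamma_\beta(x,y)=(1+\beta xy)/4$ on $\{\pm1\}^2$. This is the doubly symmetric binary law with correlation $\beta$. Its mutual information is
\begin{equation}\label{eq:phi}
\phi(\beta)=\sum_{k\ge1}\frac{\beta^{2k}}{2k(2k-1)},\qquad\text{so that}\qquad \frac{\beta^2}{2}\le\phi(\beta)\le\beta^2 .
\end{equation}

\section{The Cost of a Wiretapper}\label{sec:main}

\subsection{Known Results}

\begin{thm}[\cite{Maurer93,AC}]\label{thm:known}
Every source satisfies
\[
I(X;Y)-\min\{I(X;Z),I(Y;Z)\}\le S\le\min\{I(X;Y),I(X;Y|Z)\}.
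\]
\end{thm}

The lower bound is obtained by hashing $X^n$ or $Y^n$, and places no restriction on the alphabet of $Z$. It was strengthened in~\cite{GA} by means of interactive auxiliary variables.

A useful test case is the erasure source. Here $P=\Gamma_\beta$ with $0<\beta<1$, and the wiretapper sees $(X,Y)$ with probability $\tau$ and nothing otherwise. The following is known.
\begin{enumerate}
\item $S>0$ if and only if $\tau<2\beta/(1+\beta)$~\cite{MW99}.
\item The single-letter lower bound of~\cite{GA}, with any number of auxiliary variables, is positive if and only if $\tau<\beta^2$~\cite{GGK}.
\end{enumerate}
For small $\beta$ these thresholds are far apart. We will see that $S$ is close to $I$ whenever $\tau\ll\beta$.

\subsection{The Main Result}

Once a sample has been disclosed, the wiretapper's observation of it is of no further use to her. We therefore seek discussions that disclose most samples but preserve the mutual information.

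\begin{define}
Let $w\ge0$ be a weight function on $\mathcal X\times\mathcal Y$. A \emph{pruning} of $n$ samples is a discussion, together with a set $T=T(F)\subseteq\{1,\dots,n\}$ of \emph{retained} indices, such that $F$ determines $(X_i,Y_i)$ for all $i\notin T$. Its cost is
\begin{equation}\label{eq:cost}
\big[nI(P)-I(X^n;Y^n|F)\big]+\E\sum_{i\in T}w(X_i,Y_i).
\end{equation}
We call the bracketed term the \emph{loss}. Let $\Delta(P,w)$ be the infimum of the cost divided by $n$, over all $n$ and all prunings.
\end{define}

The quantity $\Delta$ is nonnegative, nondecreasing in $w$, and unchanged when either alphabet is relabeled. It has three further elementary properties.

\begin{enumerate}
\item Disclosing everything or retaining everything gives
\begin{equation}\label{eq:trivial}
\Delta(P,w)\le\min\{I(P),\E[w]\}.
\end{equation}

\item For each $\xi>0$ there is a constant $c$ such that any number $M$ of samples can be pruned at cost at most
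\begin{equation}\label{eq:blocks}
M(\Delta(P,w)+\xi)+c .
\end{equation}
To see this, apply a nearly optimal pruning to disjoint blocks and disclose the remainder. Costs add over independent blocks.

\item Let $\tilde P$ be the law of the pair $\big((X_1,X_2),(Y_1,Y_2)\big)$, and let $\tilde w=w(X_1,Y_1)+w(X_2,Y_2)$. A pruning of $n$ such pairs is a pruning of $2n$ samples, so
\begin{equation}\label{eq:pair}
2\Delta(P,w)\le\Delta(\tilde P,\tilde w).
\end{equation}
This remains true if independent private coins $A$ and $B$ are appended to Alice's and Bob's halves of the pair. Indeed, by the product form of transcript probabilities, $A^n\to X^{2n}\to Y^{2n}\to B^n$ is a Markov chain given $F$. The coins therefore do not change the conditional mutual information in \eqref{eq:cost}.
\end{enumerate}

Four lemmas precede the theorem. The first turns prunings into keys.

\begin{lem}\label{lem:key}
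If $\|d_\nu\|<\infty$, then $S\ge I-\Delta(P,d_\nu)$.
\end{lem}
\begin{IEEEproof}
Apply a pruning to independent blocks of $n$ samples. This produces an i.i.d.\ source in which the three parties hold $(X^n,F)$, $(Y^n,F)$ and $(Z^n,F)$. Theorem~\ref{thm:known} gives
\[
nS\ge I(X^n;Y^n|F)-I(X^n;Z^n|F).
\]
Given $(X^n,Y^n,F)$, the law of $Z^n$ is $\prod_iP_{Z|X_i,Y_i}$. Let $\nu_F$ be the product law whose $i$th factor is $\nu$ for $i\in T$ and $P_{Z|X_i,Y_i}$ for $i\notin T$. This law is determined by $F$. Hence
\[
I(X^n;Z^n|F)\le I(X^n,Y^n;Z^n|F)\le\E\,D\Big(\prod_iP_{Z|X_i,Y_i}\Big\|\nu_F\Big)=\E\sum_{i\in T}d_\nu(X_i,Y_i).
\]
Thus $nI-nS$ is at most the cost of the pruning.
\end{IEEEproof}

The second lemma allows a symmetric pair of bits to be processed after the rest of a sample.

\begin{lem}[Hidden Bit Lemma]\label{lem:bit}
Let $P$ be the law of a pair $\big((U,A),(V,B)\big)$, where $A,B\in\{\pm1\}$. Suppose that the law of $(A,B)$ given $(U,V)=(u,v)$ is $\Gamma_{\beta(u,v)}$. Then
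\begin{equation}\label{eq:additive}
I(P)=I(U;V)+\E[\phi(\beta(U,V))].
\end{equation}
For a weight $w$, let $w_{uv}$ be its restriction to $(U,V)=(u,v)$, and let $\bar w(u,v)=\E[w|U=u,V=v]$. Then
\begin{equation}\label{eq:bit}
\Delta(P,w)\le\Delta(P_{UV},\bar w)+\sum_{u,v}P_{UV}(u,v)\,\Delta(\Gamma_{\beta(u,v)},w_{uv}).
\end{equation}
\end{lem}
\begin{IEEEproof}
The chain rule gives
\[
I(U,A;V,B)=I(U;V)+I(A;V|U)+I(U;B|V)+I(A;B|U,V).
\]
Each of $A$ and $B$, taken alone, is independent of $(U,V)$. The two middle terms vanish, which proves \eqref{eq:additive}.

For \eqref{eq:bit}, fix $\xi>0$ and prune $n$ samples in two stages.

In the first stage, ignore the bits and prune $(U^n,V^n)$ with weight $\bar w$, as in \eqref{eq:blocks}. Let $F_1$ be the transcript and $T_1$ the retained set. Given $(U^n,V^n,F_1)$, the pairs $(A_i,B_i)$ are independent with laws $\Gamma_{\beta(U_i,V_i)}$. The chain rule above, applied to the vectors conditionally on $F_1$, yields
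\[
I(U^n,A^n;V^n,B^n|F_1)=I(U^n;V^n|F_1)+n\E[\phi(\beta(U,V))].
\]
By \eqref{eq:additive}, the loss so far is exactly the loss of the pruning of $(U^n,V^n)$. The same conditional law shows that the expected $w$-weight of $T_1$ equals its expected $\bar w$-weight.

In the second stage, group the indices outside $T_1$ by their value $(u,v)$, which is now public. Let $M_{uv}$ be the size of a group. Given $F_1$, the bit pairs in this group are i.i.d.\ with law $\Gamma_{\beta(u,v)}$. They are independent of the other groups and of the samples in $T_1$. Prune each group with weight $w_{uv}$, again as in \eqref{eq:blocks}, and retain $T_1$ together with the indices retained in the groups.

By the conditional independence, the losses and weights of the groups add to those of the first stage. Since $\E[M_{uv}]\le nP_{UV}(u,v)$ and $\Delta\ge0$, the total cost is at most $n$ times the right side of \eqref{eq:bit}, plus $2n\xi$, plus a constant independent of $n$. Let $n\to\infty$ and then $\xi\to0$.
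\end{IEEEproof}

The third lemma shows that the mutual information of $\Gamma_\beta$ can be carried by a fraction of about $9|\beta|$ of the samples, with arbitrarily small loss.

\begin{lem}\label{lem:binary}
For a constant weight $\lambda$, we have $\Delta(\Gamma_\beta,\lambda)\le9|\beta|\lambda$. For any weight $w$, we have $\Delta(\Gamma_\beta,w)\le44|\beta|\,\E[w]$.
\end{lem}
\begin{IEEEproof}
By flipping Bob's bit we may take $\beta\ge0$. Write $\Delta(\beta,\lambda)$ for $\Delta(\Gamma_\beta,\lambda)$.

Suppose that $\beta<1/6$. Relabel two samples by
\[
U=X_1X_2,\qquad A=X_1,\qquad V=Y_1Y_2,\qquad B=Y_1 .
\]
The pair $(U,V)$ has law $\Gamma_{\beta^2}$. Given $(U,V)=(u,v)$, the probability of $(a,b)$ is proportional to $(1+\beta ab)(1+\beta uv\,ab)$. If $u\ne v$, this is the law $\Gamma_0$, for which $\Delta=0$ by \eqref{eq:trivial}. If $u=v$, which has probability $(1+\beta^2)/2$, it is $\Gamma_{\beta'}$ with $\beta'=2\beta/(1+\beta^2)$. So \eqref{eq:pair} and Lemma~\ref{lem:bit} give
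\begin{equation}\label{eq:rec}
2\Delta(\beta,\lambda)\le\Delta(\beta^2,2\lambda)+\frac{1+\beta^2}{2}\,\Delta(\beta',2\lambda).
\end{equation}

Define $g(t)=9t(1-2t)$ for $0\le t\le1/6$, and $g(t)=1$ for $t\ge1/6$. Then $g(t)\le9t$ for all $t\geq0$. Also $g(t)\le9t(1-2t)$ for $t\le1/3$, because $9t(1-2t)\ge1$ on $[1/6,1/3]$. For $\beta<1/6$ we have $3\beta/2\le\beta'\le1/3$, and therefore
\begin{equation}\label{eq:g}
g(\beta^2)+\frac{1+\beta^2}{2}\,g(\beta')\le9\beta^2+9\beta(1-2\beta')\le9\beta^2+9\beta(1-3\beta)=g(\beta).
\end{equation}

We claim that, for all integers $k\ge0$, all $\beta\in[0,1]$ and all $\lambda\ge0$,
\begin{equation}\label{eq:ind}
\Delta(\beta,\lambda)\le\lambda g(\beta)+(7/12)^k\beta .
\end{equation}
For $k=0$ this follows from $\Delta\le\phi(\beta)\le\beta$. For $\beta\ge1/6$ it follows, for every $k$, from $\Delta\le\lambda$. Now assume \eqref{eq:ind} for some $k$, and let $\beta<1/6$. Substituting it into \eqref{eq:rec} and using \eqref{eq:g} gives
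\[
\Delta(\beta,\lambda)\le\lambda g(\beta)+(7/12)^k\,\frac{\beta^2+\beta}{2}\le\lambda g(\beta)+(7/12)^{k+1}\beta .
\]
This proves \eqref{eq:ind}, and letting $k\to\infty$ gives the first assertion.

For the second, if $\beta\ge1/6$ then $\Delta\le\E[w]\le6\beta\,\E[w]$. If $\beta<1/6$, every value of $\Gamma_\beta$ is at least $5/24$. Hence $\max w\le(24/5)\E[w]$, and $\Delta\le9\beta\max w\le44\beta\,\E[w]$.
\end{IEEEproof}

The last lemma finds a symmetric pair of bits inside an arbitrary source. For $u=(u_1,u_2)\in\mathcal X^2$ and $v=(v_1,v_2)\in\mathcal Y^2$, put
\[
P_+(u,v)=P(u_1,v_1)P(u_2,v_2),\qquad P_-(u,v)=P(u_1,v_2)P(u_2,v_1).
\]
Let $P'=(P_++P_-)/2$. On the support of $P'$ define $\beta=(P_+-P_-)/(P_++P_-)$, and let $b=(\E_{P'}[\beta^2])^{1/2}$.

\begin{lem}[Swap Lemma]\label{lem:swap}
The law $P'$ and its dependence $\chi'$ satisfy
\begin{equation}\label{eq:swapI}
2I(P)-I(P')\ge b^2/2,\qquad \chi'^2\le\chi^2+\chi^4 .
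\end{equation}
For every weight $w$ there is a weight $w'$, whose norm under $P'$ is at most $2\|w\|$, such that
\begin{equation}\label{eq:swap}
\Delta(P,w)\le\tfrac12\Delta(P',w')+44\,b\,\|w\| .
\end{equation}
\end{lem}
\begin{IEEEproof}
Alice and Bob toss independent fair private coins $A,B\in\{\pm1\}$. Alice sets $U=(X_1,X_2)$ if $A=1$, and $U=(X_2,X_1)$ otherwise. Bob forms $V$ from $(Y_1,Y_2)$ and $B$ in the same way. Then $(U,A)$ is a relabeling of $(X_1,X_2,A)$, and likewise for Bob.

Each outcome of $(U,V,A,B)$ has probability $P_+(u,v)/4$ if the two coins agree, and $P_-(u,v)/4$ if they differ. Thus $(U,V)$ has law $P'$, and $(A,B)$ has conditional law $\Gamma_{\beta(u,v)}$. Lemma~\ref{lem:bit} applies, and \eqref{eq:additive} reads $2I(P)=I(P')+\E[\phi(\beta)]$. With \eqref{eq:phi}, this proves the first inequality in \eqref{eq:swapI}.

Let $w'=\E[w(X_1,Y_1)+w(X_2,Y_2)\,|\,U,V]$. Conditional expectation does not increase the norm, so $\|w'\|\le2\|w\|$. By \eqref{eq:pair}, Lemmas~\ref{lem:bit} and~\ref{lem:binary}, and the Cauchy--Schwarz inequality,
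\[
2\Delta(P,w)\le\Delta(P',w')+44\,\E\big[|\beta|\,w'\big]\le\Delta(P',w')+88\,b\,\|w\| .
\]
This is \eqref{eq:swap}.

It remains to bound $\chi'$. The matrix $G(x,y)=P(x,y)/\sqrt{P_X(x)P_Y(y)}$ has singular values $1,\sigma_1,\sigma_2,\dots$, with $\sum_k\sigma_k^2=\chi^2$. The marginals of $P'$ are $P_X\times P_X$ and $P_Y\times P_Y$. Hence
\begin{align*}
1+\chi'^2&=\frac14\sum_{u,v}\big[G(u_1,v_1)G(u_2,v_2)+G(u_1,v_2)G(u_2,v_1)\big]^2\\
&=\frac12\big(\operatorname{tr}GG^T\big)^2+\frac12\operatorname{tr}\big((GG^T)^2\big)\\
&=\frac12(1+\chi^2)^2+\frac12\Big(1+\sum_k\sigma_k^4\Big)\;\le\;1+\chi^2+\chi^4 .
\end{align*}
\end{IEEEproof}

\begin{thm}\label{thm:main}
Every source satisfies
\begin{equation}\label{eq:main}
S\ge I(X;Y)-130\,\chi L\log_2\Big(2+\frac{\chi}{L}\Big).
\end{equation}
If $P=\Gamma_\beta$, then for every wiretapper
\begin{equation}\label{eq:mainbin}
S\ge I(X;Y)-44\,|\beta|\,I(X,Y;Z).
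\end{equation}
Conversely, let $q=\min_{x,y}P_X(x)P_Y(y)$, and let $P$ be any law with $0<\chi\le\sqrt q/2$. For each $L_0\in(0,\chi]$ there is a wiretapper with $L\le L_0$ and
\begin{equation}\label{eq:conv}
S\le I(X;Y)-\frac{\sqrt q}{9(2+\ln|\mathcal X|)}\,\chi L_0 .
\end{equation}
\end{thm}

\begin{IEEEproof}

1. Converse.

Let $\bar P=P_XP_Y$ and $\eta=\max|P/\bar P-1|$. Then $\chi\le\eta\le\chi/\sqrt q\le1/2$. Since $(1+t)\ln(1+t)-t\ge t^2/3$ for $|t|\le1/2$, we have $I\ge\chi^2/3$. Set
\[
s=\frac{L_0}{3\eta(2+\ln|\mathcal X|)}\le\frac16,\qquad \tau=3s\eta\le\frac14,\qquad P_s=(1-s)P+s\bar P .
\]
The ratio $P_s/P$ lies in $[1-s\eta,1+2s\eta]$. Consequently
\[
r(x,y)=1-\frac{P_s(x,y)}{(1+2s\eta)P(x,y)}
\]
lies in $[0,\tau]$. Let the wiretapper see $X$ with probability $r(X,Y)$, and an erasure otherwise. Erasure wiretappers of a similar kind are used in~\cite{MW99}.

Given an erasure, $(X,Y)$ has law $P_s$. Given any other output, $X$ is constant. Since $P_s$ has the same marginals as $P$, Theorem~\ref{thm:known} and convexity give
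\[
S\le I(X;Y|Z)\le D(P_s\|\bar P)\le(1-s)I .
\]
Now \eqref{eq:conv} follows from $I\ge\chi^2/3$ and $\eta\le\chi/\sqrt q$.

To bound the leakage, let $\nu$ put mass $1-\tau$ on the erasure and $\tau/|\mathcal X|$ on each letter of $\mathcal X$. At every $(x,y)$,
\[
d_\nu=r\ln\frac{r|\mathcal X|}{\tau}+(1-r)\ln\frac{1-r}{1-\tau}\le\tau\ln|\mathcal X|+2\tau=L_0 .
\]

2. Achievability.

Inequality \eqref{eq:mainbin} follows from Lemmas~\ref{lem:key} and~\ref{lem:binary} with $\nu=P_Z$. For \eqref{eq:main}, by Lemma~\ref{lem:key} and the continuity of $\psi$, it suffices to prove that every weight satisfies
\begin{equation}\label{eq:goal}
\Delta(P,w)\le130\,\psi(\chi,\|w\|).
\end{equation}
By \eqref{eq:trivial} we may assume that $\chi>0$ and $\|w\|>0$. Put
\[
J=\big\lfloor\log_2(2+\chi/\|w\|)\big\rfloor\ge1 .
\]

If $2J\chi^2>1$, then $2J\chi>1$. In this case $\Delta(P,w)\le\|w\|\le2J\chi\|w\|$, and \eqref{eq:goal} holds.

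Suppose now that $2J\chi^2\le1$. Apply Lemma~\ref{lem:swap} $J$ times, starting from $(P_0,w_0)=(P,w)$ and setting $(P_{j+1},w_{j+1})=(P_j',w_j')$. Let $\chi_j$ and $b_j$ be the parameters of $P_j$. Then $\|w_j\|\le2^j\|w\|$. By \eqref{eq:swapI}, with the convention $1/0=\infty$,
\[
\frac1{\chi_{j+1}^2}\ge\frac{1}{\chi_j^2(1+\chi_j^2)}\ge\frac1{\chi_j^2}-1 .
\]
Hence $I(P_j)\le\chi_j^2\le2\chi^2$ for all $j\le J$. Again by \eqref{eq:swapI}, $b_j\le2\sqrt{I(P_j)}\le2\sqrt2\,\chi$. Iterating \eqref{eq:swap}, and using \eqref{eq:trivial} at the last level, we obtain
\[
\Delta(P,w)\le2^{-J}I(P_J)+44\sum_{j=0}^{J-1}2^{-j}b_j\|w_j\|\le2^{1-J}\chi^2+125\,J\chi\|w\| .
\]
Since $2^{J+1}>\chi/\|w\|$, the first term is at most $4\chi\|w\|$. This proves \eqref{eq:goal}.
\end{IEEEproof}

We make three remarks on the theorem.

\begin{enumerate}
\item The scheme in the proof is explicit. Each terminal arranges its samples in binary trees of depth $J$ and privately swaps the two halves of every node at random. Both publish the shuffled samples, which loses at most $2^{1-J}\chi^2$ nats per sample. The remaining mutual information resides in the swap bits, and these are pruned level by level from the root. One-way hashing is then applied to whatever has been retained. Only $J$ and the length of the key depend on the wiretapper.

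\item The parity-check protocol of~\cite{Maurer92} publishes the parities $U$ and $V$ at once and loses their mutual information. This loss is a constant fraction of the total when the correlation has grown to a constant. In \eqref{eq:rec} the parities are first pruned by the same scheme, which is why the loss can be made arbitrarily small.

\item The constants have not been optimized. For strongly dependent pairs, and for a fixed pair as $L\to0$, Theorem~\ref{thm:known} is better than \eqref{eq:main}. The new bound is aimed at wiretappers who are too strong for Theorem~\ref{thm:known}.
\end{enumerate}

\subsection{Binary Symmetric Examples}

In each of the following cases the legitimate pair is doubly symmetric, so \eqref{eq:mainbin} applies.

\begin{enumerate}
\item \emph{The erasure source.}

Here $I(X,Y;Z)\le2\tau\ln2$ and $I\ge\beta^2/2$. Hence
\[
S\ge I-61\beta\tau\ge(1-122\,\tau/\beta)\,I .
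\]
In the range $\beta^2\le\tau\ll\beta$, the single-letter bound of~\cite{GA} is zero, whereas the capacity is $(1-o(1))I$.

\item \emph{The wiretap channel with correlated noises.}

Let $Y=X\oplus N_1$ and $Z=X\oplus N_2$. The pair $(N_1,N_2)$ is independent of $X$ and has an arbitrary law with $\Pr\{N_1=1\}=\epsilon$. This includes the case in which $C_s^p$ was left undetermined in~\cite{LEP}. A uniform input gives
\[
C-44\,|1-2\epsilon|\,\big(\ln2-H(N_2|N_1)\big)\le C_s^p\le C .
\]
The noisy feedback scheme of~\cite{LEP} achieves $C$, so this bounds its gain over the key rate of public discussion.

For instance, let the means of $(-1)^{N_1}$, $(-1)^{N_2}$ and $(-1)^{N_1\oplus N_2}$ be $\rho$, $a_1\rho$ and $a_2\rho$, where $a_1,a_2>1$ are fixed and $\rho\to0$. The lower bound of Theorem~\ref{thm:known} is negative for the uniform input. On the other hand, $C\ge\rho^2/2$ and $C_s^p=C-O(\rho^3)$.

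\item \emph{The satellite model of~\cite{Maurer93}.}

A uniform sign is observed through three independent binary symmetric channels. Its correlation is $\rho>0$ with each of $X$ and $Y$, and $\gamma\ge0$ with $Z$. Then $\beta=\rho^2$ and $\E[Z|X,Y]=\gamma\rho(X+Y)/(1+\rho^2)$. By \eqref{eq:phi}, $I(X,Y;Z)\le2\gamma^2\rho^2$. Therefore
\[
S\ge(1-176\gamma^2)\,I\qquad\text{for all }\rho\text{ and }\gamma .
\]
Given $Z$, the correlation coefficient of $X$ and $Y$ is $\rho^2(1-\gamma^2)/(1-\gamma^2\rho^2)$. Thus $S\le I(X;Y|Z)=(1+o(1))(1-\gamma^2)^2I$ as $\rho\to0$. In this limit, $S/I\to1$ if and only if $\gamma\to0$. The wiretapper's advantage $\gamma/\rho$ does not enter, although the lower bound of Theorem~\ref{thm:known} is useless as soon as $\gamma\ge\rho$.
\end{enumerate}

\section{Even a Much Stronger Wiretapper Is Harmless}\label{sec:sqrt}

One might suspect that these examples owe their behavior to binary symmetry. Theorem~\ref{thm:main} shows that they do not. We first identify the scale at which a wiretapper begins to matter.

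\begin{thm}[Square-Root Law]\label{thm:sqrt}
Let $P_k$ be laws on fixed finite alphabets, with marginals bounded away from zero and $0<I(P_k)\to0$. Let $S_k$ be the infimum of the secret key capacity over all wiretappers with $I(X,Y;Z)\le\ell_k$. Then
\[
\frac{S_k}{I(P_k)}\to1\qquad\text{if and only if}\qquad \frac{\ell_k}{\sqrt{I(P_k)}}\to0 .
\]
\end{thm}
\begin{IEEEproof}
Let $q>0$ be a common lower bound on the products of the marginals. Pinsker's inequality gives $I(P_k)\le\chi_k^2\le2I(P_k)/q$. Thus $\chi_k\to0$, and $\min P_k\ge q/2$ for large $k$. By \eqref{eq:LI}, every admissible wiretapper then has $L\le\ell_k\sqrt{2/q}$.

Now $\psi(\chi,L)=\chi^2\,t\log_2(2+1/t)$ with $t=L/\chi$. So if $\ell_k/\chi_k\to0$, then \eqref{eq:main} gives $S_k/I(P_k)\to1$.

Otherwise there is $c\in(0,1]$ with $\ell_k\ge c\chi_k$ along a subsequence. Apply \eqref{eq:conv} with $L_0=c\chi_k$. The resulting wiretapper is admissible by \eqref{eq:LI}, and she keeps $S_k/I(P_k)$ bounded away from one.
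\end{IEEEproof}

Next we determine the leading term of the capacity when all three observations are nearly independent.

\begin{cor}\label{cor:local}
Let $P_{XYZ}(x,y,z)=\pi_1(x)\pi_2(y)\pi_3(z)\big(1+\rho f(x,y,z)\big)$, where the $\pi_i$ are probability laws and $|f|\le1$. As $\rho\to0$,
\[
S=I(X;Y)-O\big(\rho^3\ln(1/\rho)\big).
\]
Likewise, a channel $W(y,z|x)=\pi_2(y)\pi_3(z)\big(1+\rho f(x,y,z)\big)$ satisfies $C_s^p=C-O(\rho^3\ln(1/\rho))$. The implied constants are universal.
\end{cor}
\begin{IEEEproof}
Both $P/(P_XP_Y)$ and $P_{Z|XY}/\pi_3$ are uniformly $1+O(\rho)$. The first fact gives $\chi=O(\rho)$. The second gives $L=O(\rho^2)$, since relative entropy is bounded by chi-squared divergence. Apply \eqref{eq:main}. For the channel, let $\pi_1$ be a capacity-achieving input law.
\end{IEEEproof}

For fixed $\pi_i$ and $f$, the main terms $I(X;Y)$ and $C$ are of order $\rho^2$, unless the dependence between $X$ and $Y$ vanishes to first order. Thus the conclusion of~\cite{LEP}, that feedback restores the wiretapper-free capacity, holds to leading order for key agreement over all these sources and channels.

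The dependence $\chi$ can be large because of rare events. A single swap gives a guarantee that does not involve $\chi$.

\begin{cor}
Let $\theta=\frac12\sum_{x,y}|P(x,y)-P_X(x)P_Y(y)|$. For any finite alphabets, $L<\theta/176$ implies $S>0$, and $L\le\theta/352$ implies $S\ge\theta^2/8$.
\end{cor}
\begin{IEEEproof}
Lemmas~\ref{lem:key} and~\ref{lem:swap}, with $\Delta(P',w')\le I(P')$, give
\[
S\ge I(P)-\tfrac12I(P')-44bL\ge b\,(b/4-44L).
\]
We have $b\ge\E_{P'}|\beta|=\frac12\sum|P_+-P_-|$. The $(u_1,v_1)$-marginals of $P_+$ and $P_-$ are $P$ and $P_XP_Y$, so $b\ge\theta$. Both claims follow.
\end{IEEEproof}

\section{The Gaussian Source}\label{sec:gauss}

Because \eqref{eq:main} does not involve the alphabet sizes, it carries over to continuous observations. We treat Gaussian vectors, where many weakly correlated modes may add up to a large key rate.

Let $X,Y\in\mathbb R^m$ be centered and jointly Gaussian, with a nonsingular joint covariance matrix. Denote their canonical correlations by $r_1,\dots,r_m\in[0,1)$, so that $I(X;Y)=-\frac12\sum_j\ln(1-r_j^2)$. Let $V\in\mathbb R^{2m}$ be a whitened version of $(X,Y)$. The wiretapper observes
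\[
Z=HV+N,
\]
where $H$ has any number of rows and $N$ is independent standard Gaussian noise. Let $s>0$ be the largest eigenvalue of $H^TH$. This is her signal-to-noise ratio in her best direction.

\begin{thm}
With $\chi_j=r_j/\sqrt{1-r_j^2}$,
\[
S\ge\sum_{j=1}^m\Big[-\frac12\ln(1-r_j^2)-184\,\chi_j\,s\log_2\Big(2+\frac{\chi_j}{s}\Big)\Big]^+ .
\]
\end{thm}
\begin{IEEEproof}
After invertible linear maps at the two terminals, the pairs $(X_j,Y_j)$ are independent and have correlations $r_j$. An orthogonal change of basis, which preserves $s$, makes $V=(V_1,\dots,V_m)$ with $V_j\in\mathbb R^2$ a whitened version of $(X_j,Y_j)$.

Consider a wiretapper who sees $Z'=\sqrt s\,V+N'$, with $N'$ standard Gaussian. She can simulate $Z$ by multiplying $Z'$ by $H/\sqrt s$ and adding independent Gaussian noise of covariance $\mathrm{Id}-HH^T/s$. It is therefore enough to keep the key secret from her. The triples $(X_j,Y_j,Z_j')$ are independent, so keys generated from them separately can be concatenated.

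Fix $j$. The pair $(X_j,Y_j)$ has chi-squared information $\chi_j^2$. With $\nu$ the standard Gaussian law on $\mathbb R^2$, we have $d_\nu=s|V_j|^2/2$, and so $\|d_\nu\|=\sqrt2\,s$.

Quantize $X_j$ and $Y_j$ to finitely many values. This does not increase the chi-squared information, by data processing. It does not increase $\|d_\nu\|$, by convexity of relative entropy and Jensen's inequality. Fine quantizers bring the mutual information arbitrarily close to $-\frac12\ln(1-r_j^2)$. The claim now follows from \eqref{eq:main} and $130\sqrt2<184$.
\end{IEEEproof}

As an example, let the three parties observe one standard Gaussian variable, such as a fading coefficient, in independent Gaussian noises. Let the signal-to-noise ratio be $\rho$ at Alice and Bob, and $Q\rho$ at the wiretapper. Then $\chi_1\le\rho$ and $s\le2Q\rho^2$, while $I(X;Y)=(1+o(1))\rho^2/2$ as $\rho\to0$. Hence
\[
S=(1+o(1))\,\frac{\rho^2}{2}\qquad\text{whenever }\rho\to0\text{ and }Q\rho\to0 .
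\]
In particular, no fixed antenna gain at the wiretapper changes the leading term.

\section{Conclusion}\label{sec:con}

We have shown that a wiretapper with leakage $L$ reduces the secret key capacity by at most a constant times $\chi L$, up to a logarithm, and that the order $\chi L$ is unavoidable for weakly dependent pairs. This determines the capacity to leading order near independence, and it places the onset of the wiretapper's influence at $\sqrt{I(X;Y)}$. The modulo-additive structure that the scheme uses is created by the terminals themselves, by shuffling their samples.

Several questions remain. We do not know whether the logarithm in \eqref{eq:main} is needed for asymmetric sources. The exact fraction of $I(X;Y)$ that survives at the critical scale, where $L$ is of order $\chi$, is unknown even in the satellite model. Finally, our scheme spends far more public bits than it produces key bits. It would be useful to know how much of its gain remains when the discussion must be carried by the noisy channel, as in~\cite{LEP}.

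\end{document}
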